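\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent{\sc Proof. }}{{\hfill $\Box$}\par\vskip2\parsep}
\newenvironment{pfof}[1]
{\par\vskip2\parsep\noindent{\sc Proof of\ #1. }}{{\hfill $\Box$}\par\vskip2\parsep}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\zt}{{\mathbb Z}^2}
\newcommand{\prob}{{\bf P}}
\newcommand{\expe}{{\bf E}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\one}{{\bf 1}}
\newcommand{\exc}{\mathrm{Exc}}
\newcommand{\rec}{\mathrm{Rec}}

\title{A Wiener Test for Dynamical Random Walk on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffman proved that dynamical simple random walk on $\zt$ has exceptional times at which it misses the origin. We ask which other sets can be missed. For an arbitrary $A\subset\zt$ we give a series test, sharp up to a power of an iterated logarithm, for the existence of times at which $A$ is visited only finitely often. The test uses the Hausdorff content with gauge $1/\log^2$. It implies that every set with $O((\log r)^\gamma)$ points within distance $r$ can be missed if $\gamma<3/2$, and that $3/2$ is optimal. We also classify the possible sets of recurrent points. Almost surely, a subset of $\zt$ is at some time exactly the set of points visited infinitely often if and only if it has no finite component.
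\end{abstract}

\section{Introduction}

In a dynamical simple random walk on $\zt$ each step is resampled at the rings of its own Poisson clock. At a fixed time we see an ordinary simple random walk, which visits every nonempty set infinitely often. Hoffman \cite{hoffman} showed that there are exceptional times at which the walk never returns to the origin. We study what else can be missed. A set may be visited finitely many times in total, or each of its points may be visited finitely many times, and we treat both questions.

To be precise, let $\{X_n(t)\}_{t\ge0}$, $n\geq1$, be independent right continuous processes. Each starts at a uniformly chosen unit vector of $\zt$ and takes a fresh uniform value at the rings of a rate one Poisson clock. Put $S_n(t)=X_1(t)+\dots+X_n(t)$. For $A\subset\zt$ define
$$\exc(A)=\{t:\ S_n(t)\in A\text{ for only finitely many }n\}.$$

We measure the size of $A$ as follows. Let $D_k=[-2^{k-1},2^{k-1})^2$. For $1\le g\le k$, cut $D_k$ into $4^g$ half-open squares of side $2^{k-g}$, and call them the squares of {\bf generation} $g$. Give such a square the weight $g^{-2}$. Let $\Gamma_k(A)$ be the least total weight of a collection of squares, of any generations, that covers $A\cap D_k$.

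Our main result is the following.

\begin{thm}\label{main}
Let $A$ be any subset of $\zt$.
\begin{enumerate}
\item If $\sum_{k\ge2}(\log k)^{10}\,\Gamma_k(A)<\infty$, then $\exc(A)$ has Hausdorff dimension one a.s.
\item If $\sum_{k\ge2}(\log k)^{-10}\,\Gamma_k(A)=\infty$, then $\exc(A)$ is empty a.s.
\end{enumerate}
\end{thm}

A single point has $\Gamma_k=k^{-2}$ for large $k$, so it is far from the borderline. Here are some infinite sets. We write $B(z,r)$ for the closed disc with center $z$ and radius $r$.

\begin{cor}\label{examples}
The following hold almost surely.
\begin{enumerate}
\item If $|A\cap B(0,r)|=O((\log r)^\gamma)$ with $\gamma<3/2$, then $\exc(A)$ has dimension one.
\item If $3/2<\gamma<3$ and $A=\{(\lfloor 2^{j^{1/\gamma}}\rfloor,0):j\ge1\}$, then $\exc(A)$ is empty. This set has $O((\log r)^\gamma)$ points in $B(0,r)$.
\item Let $0<\alpha<1$ and $A=\zt\cap\bigcup_{j\geq1}B((2^j,0),2^{j-j^\alpha})$. Then $\exc(A)$ has dimension one if $\alpha>3/4$ and is empty if $\alpha<3/4$.
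\end{enumerate}
\end{cor}

The second question has an exact answer. Let
$$\rec(t)=\{x\in\zt:\ S_n(t)=x\text{ for infinitely many }n\}.$$

\begin{thm}\label{classification}
Almost surely the following holds for all $V\subset\zt$ simultaneously. The set $\{t:\rec(t)=V\}$ is empty if $V$ has a finite connected component, and has Hausdorff dimension one otherwise.
\end{thm}

For instance, there are times at which the points visited infinitely often are exactly those of a half-line, or of any prescribed infinite self-avoiding path.

\begin{remark}
We have not optimized the exponent $10$ in Theorem \ref{main}, and we do not decide the sets for which the first series diverges and the second converges. At radius $r=2^k$ the two series differ by a power of $\log\log r$.
\end{remark}

Dynamical random walk was introduced by Benjamini, H\"aggstr\"om, Peres and Steif \cite{bhps}, following the work on dynamical percolation in \cite{hps}. They found exceptional times of recurrence in dimensions three and four, and showed that recurrence of simple random walk on $\Z$ holds at all times. See also \cite{klm}. Hoffman \cite{hoffman} proved their conjecture that recurrence on $\zt$ is dynamically sensitive. He also indicated how to obtain times at which the walk tends to infinity, which is the case $V=\emptyset$ of Theorem \ref{classification}. Steif and Berger asked whether tending to infinity is the only way for recurrence to fail. Amir and Hoffman \cite{ah} showed that it is not, by finding times at which the origin is visited finitely often and the set of its neighbors infinitely often. Theorem \ref{classification} lists every possibility.

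Theorem \ref{main} is a dynamical counterpart of Wiener's test for transient random walk \cite{im}. We know of no earlier criterion for general sets. The closest result is due to Adelman, Burdzy and Pemantle \cite{abp}. They showed, under regularity conditions, that Brownian motion in $\R^3$ avoids some rotation of a thorn of width $z/g(z)$ if $\int^\infty dz/(z\log^2g(z))<\infty$. The same squared logarithm appears in our weights. Related quasi-everywhere questions for Brownian motion go back to Fukushima \cite{fukushima} and K\^ono \cite{kono}.

\section{Outline}

The weights have a heuristic explanation. At scale $2^k$ the walk hits a square of generation $g$ with probability about $1/g$, so avoiding it costs about $1/g$ in entropy. Whether it is hit is decided by the first $O(g)$ binary digits of $t$, and these digits carry entropy of order $g$. Thus the square uses a fraction $g^{-2}$ of what is available.

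The second moment arguments of \cite{abp,ah,hoffman} use the uniform measure on the good parameters. We use instead the density of a walk that is pushed away from $A$, and only when it is very close to $A$. Integrating a density martingale over a parameter is a familiar idea from random coverings \cite{kahane}.

A {\bf drift} is a sequence of vectors $b_n\in\R^2$ with $|b_n|\le1/100$, where $b_n$ is a function of the first $n-1$ steps. The {\bf steered walk} takes the unit vector $e$ as its $n$th step with conditional probability $(1+2b_n\cdot e)/4$, so this step has conditional mean $b_n$. We denote its law by $\Q$. The density of its first $n$ steps with respect to simple random walk is
$$Z_n=\prod_{i=1}^n(1+2b_i\cdot X_i).$$
We write $Z_n(t)$ for this function evaluated on the walk at time $t$.

A drift is {\bf $\eta$-admissible} if there are deterministic increasing sets $\Xi_n\subset\R^2$ with $|\Xi_n|\le(\log n)^3$, and {\bf depths} $y_n$, which are functions of the first $n-1$ steps, such that the following hold along every path.
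\begin{itemize}
\item[(A1)] If $b_n=0$ then $y_n=0$. Otherwise $n\geq 4$, $y_n\ge(\log\log n)^2$, and $d_n=\sqrt n\,2^{-y_n}$ satisfies
$$d_n\ge1,\qquad \mathrm{dist}(S_{n-1},\Xi_n)\le d_n,\qquad 1/\log n\le d_n|b_n|\le1.$$
\item[(A2)] $\sum_{n:b_n\ne0}|b_n|^2/y_n\le\eta$.
\end{itemize}
Theorem \ref{main} follows from three lemmas.

\begin{lemma}\label{twopoint}
There are constants $C_1,C\geq1$ such that for $\eta\le1/C_1$, every $\eta$-admissible drift, every $N$ and every $t\in(0,1]$,
$$\expe(Z_N(0)Z_N(t))\le Ct^{-C_1\eta}.$$
\end{lemma}

\begin{lemma}\label{steer}
Suppose $\sum(\log k)^{10}\Gamma_k(A)<\infty$. For every $\eta\in(0,1)$ there are an $\eta$-admissible drift and an integer $n_0$ such that
$$\Q(S_n\notin A\text{ for all }n\ge n_0)\ge1/2.$$
\end{lemma}

\begin{lemma}\label{alltimes}
Let $U=2^L$ with $L$ an integer, and suppose $\sum_{U\le k<2U}\Gamma_k(A)\ge L^8$. With probability $1-o(1)$ as $L\to\infty$, for every $t\in[0,1)$ there is $n\ge U$ with $S_n(t)\in A$.
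\end{lemma}

The next three sections prove these lemmas. The last two sections prove the theorems.

Throughout, $\log$ is to base $2$ and $\ln$ is the natural logarithm. The letters $c$ and $C$ denote positive constants that may change at each occurrence. We use the following standard facts, which can be found in Chapters 2, 4 and 6 of \cite{ll}.
\begin{itemize}
\item[(R1)] The transition probabilities satisfy $p_n(x)\le Cn^{-1}e^{-c|x|^2/n}$. If $n$ is large, $|x|\le4\sqrt n$ and $x$ has the parity of $n$, then $p_n(x)\ge c/n$. If $x$ and $x'$ have the same parity, then $|p_n(x)-p_n(x')|\le C|x-x'|n^{-3/2}$.
\item[(R2)] The potential kernel satisfies $\frac14\sum_ea(x+e)-a(x)=\one_{\{x=0\}}$ and $a(x)=\frac2\pi\ln|x|+\text{const}+O(|x|^{-2})$.
\item[(R3)] If $1\le r<|x|<R$ and $R\geq2r$, the walk from $x$ leaves $B(0,R)$ before entering $B(0,r)$ with probability $(\ln(|x|/r)+O(1/r))/\ln(R/r)$.
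\end{itemize}

\section{Proof of Lemma \ref{twopoint}}

The pairs $(X_n(0),X_n(t))$ are i.i.d.\ with law
$$\pi_t(e,e')=\tfrac14e^{-t}\one_{\{e=e'\}}+\tfrac1{16}(1-e^{-t}).$$
We first show that the two walks are unlikely to be in small discs at the same step.

\begin{lemma}\label{together}
For $t\in(0,1]$, $n\ge1$, $r\ge1$ and $z,z'\in\R^2$,
$$\prob\big(\exists j\in[n,2n]:\ |S_j(0)-z|\le r,\ |S_j(t)-z'|\le r\big)\le\frac{Cr^2}{tn}.$$
\end{lemma}

\begin{proof}
We may assume $r^2\le n$. Let $M$ be the number of the first $j$ clocks that ring by time $t$. Given the clocks and the walk at time $0$, the vector $S_j(t)$ is a translate of an $M$-step simple random walk. Since $\expe(1/(M+1))\le2/(tj)$, (R1) gives
$$\prob(S_j(0)=x,\ S_j(t)=x')\le C/(tj^2).$$
So the expected number of $j\in[n,3n]$ with $|S_j(0)-z|\le3r$ and $|S_j(t)-z'|\le3r$ is at most $Cr^4/(tn)$. Given the event in the lemma, this number is at least $r^2$ with probability at least $1/2$, by the strong Markov property and Kolmogorov's inequality.
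\end{proof}

An $\eta$-admissible drift with $\eta\le1$ satisfies, along every path and for every $y\ge0$,
\begin{equation}\label{budgets}
|b_n|\le\frac{2^{y_n}}{\sqrt n},\qquad
\sum_{n:y_n\le y}|b_n|^2\le\eta y,\qquad
\sum_{n:y_n\ge y}\frac{|b_n|}{\sqrt n}\le C2^{-3y/4}.
\end{equation}
The first two bounds are immediate. For the third, if $b_n\ne0$ then (A1) gives
$$\frac{|b_n|}{\sqrt n}\le|b_n|^2\,2^{-y_n}\log n\le\frac{|b_n|^2}{y_n}\,y_n2^{\sqrt{y_n}-y_n},$$
and we sum using (A2).

\begin{pfof}{Lemma \ref{twopoint}}
For $|b|,|b'|\le1/100$ the function
$$w_{b,b'}(e,e')=\frac{(1+2b\cdot e)(1+2b'\cdot e')}{1+2e^{-t}\,b\cdot b'}$$
is a positive probability density with respect to $\pi_t$. It is Lipschitz in $(b,b')$, uniformly in $t$, and $w_{0,0}=1$. Let $\hat\prob$ be the law of a pair of walks $(S,S')$ whose $n$th pair of steps has conditional law $w_{b_n,b_n'}\pi_t$. Here primes denote quantities computed from $S'$. Then
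$$\expe(Z_N(0)Z_N(t))=\hat\expe\prod_{n\le N}(1+2e^{-t}b_n\cdot b_n')
\le\hat\expe\exp\Big(2\sum_{n\le N}|b_n||b_n'|\Big).$$

Let $Y=\max_{n\le N}\min(y_n,y_n')$. By (\ref{budgets}) and Cauchy--Schwarz, the steps with $y_n,y_n'\le2Y$ contribute at most $2\eta Y$ to the last sum. If $y_n'>2Y$ then $y_n\le Y$, so such steps contribute at most $2^Y\cdot C2^{-3Y/2}\le C$. The same holds with the walks exchanged. Hence
\begin{equation}\label{reduce}
\expe(Z_N(0)Z_N(t))\le C\,\hat\expe\, e^{4\eta Y}.
\end{equation}

Fix $y\ge y_*:=1+2\log(1/t)$. We will bound $\hat\prob(y\le Y<2y)$. The part of the drift with depth at least $y$ may have large entropy, but it hardly moves the walks. The remaining part has small entropy. We treat the two parts separately.

Put $\tilde b_n=b_n\one_{\{y_n<y\}}$ and $\tilde b'_n=b'_n\one_{\{y'_n<y\}}$. On an enlarged space build a second pair $(\tilde S,\tilde S')$. Given the past of all four walks, its $n$th pair of steps has law $w_{\tilde b_n,\tilde b_n'}\pi_t$ and is maximally coupled with the $n$th pair of steps of $(S,S')$. The two pairs of steps disagree with conditional probability at most $C(|b_n-\tilde b_n|+|b_n'-\tilde b_n'|)$. By (\ref{budgets}) and Markov's inequality, for each $l$,
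\begin{equation}\label{disagree}
\hat\prob\big(\text{more than }2^{(l-y)/2}\text{ disagreements in the first }2^{l+1}\text{ steps}\big)\le C2^{-y/4}.
\end{equation}

Let $\Phi$ be the product, over $n\le N$, of $w_{\tilde b_n,\tilde b_n'}$ evaluated at the $n$th steps of $(\tilde S,\tilde S')$. Under the measure $\Phi^{-1}\hat\prob$ these pairs of steps are i.i.d.\ with law $\pi_t$. Under $\hat\prob$ the $n$th factor of $\Phi$ has conditional mean at most $1+C(|\tilde b_n|^2+|\tilde b_n'|^2)$, so $\hat\expe\Phi\le e^{C\eta y}$ by (\ref{budgets}). By Cauchy--Schwarz, for every set $E$ of pairs of paths of length $N$,
\begin{equation}\label{change}
\hat\prob((\tilde S,\tilde S')\in E)\le e^{C\eta y}\,\prob((S(0),S(t))\in E)^{1/2}.
\end{equation}

Suppose that $y\le Y<2y$, and choose $n\le N$ with $y\le\min(y_n,y_n')<2y$. By (A1), $4^y\le n$ and $\log n\le H:=2^{\sqrt{2y}}$. Choose $l$ with $2^l\le n-1<2^{l+1}$, so that $2y-1\le l\le H$. Both $S_{n-1}$ and $S'_{n-1}$ are within $\sqrt n\,2^{-y}$ of $\Xi_{2^{l+1}}$. Outside the event in (\ref{disagree}), both $\tilde S_{n-1}$ and $\tilde S'_{n-1}$ are therefore within $r=4\cdot2^{(l-y)/2}\geq1$ of this set. By Lemma \ref{together}, the probability that $(S(0),S(t))$ does this at some step in $[2^l,2^{l+1}]$ is at most $CH^62^{-y}/t\le CH^62^{-y/2}$. Summing (\ref{disagree}) and (\ref{change}) over $l$ gives
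$$\hat\prob(y\le Y<2y)\le CH^4e^{C\eta y}2^{-y/4}\le C2^{-y/5}$$
when $\eta$ is small enough. Taking $y=2^jy_*$ for $j\geq 0$, we get $\hat\expe e^{4\eta Y}\le e^{4\eta y_*}+C$. The lemma now follows from (\ref{reduce}).
\end{pfof}

\section{Proof of Lemma \ref{steer}}

We begin by working at one large scale $k$, for which $\Gamma_k=\Gamma_k(A)\le(\log k)^{-10}$. Fix a cover of $A\cap D_k$ of least weight. We index its squares by their centers $z$ and write $g_z$ for their generations. There are at most $k^2$ centers, and $(\log k)^5\le g_z\le k$. Put
$$\rho_z=2^{k-g_z/3},\qquad r_z=2^{k-2g_z/3},\qquad\lambda_z=(\log k)^2/g_z.$$
We call $B(z,r_z)$ the {\bf core} of $z$. The cores cover $A\cap D_k$.

Choose radii $R_k\in[2^{k-3},\frac32\cdot2^{k-3}]$ so that the circle of radius $R_{k-1}$ about the origin is at distance at least $2^k/k^3$ from all centers at scale $k$. This is possible because the excluded radii have measure at most $2^{k+1}/k$.

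Let $\Omega_k$ be the set of lattice points of $B(0,R_k)$ that are in no core. For $v\in\Omega_k$, among the centers with $|v-z|\le\rho_z$ choose one, $z_*$, that maximizes $\lambda_z/|v-z|$. Set
$$\beta_k(v)=\lambda_{z_*}\frac{v-z_*}{|v-z_*|^2},$$
and set $\beta_k(v)=0$ if there is no such center. Consider the Markov chain that steps from $v$ to $v+e$ with probability $(1+2\beta_k(v)\cdot e)/4$. Let $P$ be its transition operator, $\tau$ its exit time from $\Omega_k$, and $G(x,v)$ its expected number of visits to $v$ before $\tau$ when started at $x$.

The difficulty is that a push away from one center may be a push toward another point $y$. To control this, fix a large constant $C_0$ and define
$$K_{y,z}(v)=\frac{\one\{|v-z|\le\rho_z,\ |v-y|\le C_0(1+|y-z|)\}}{(1+|v-y|)(1+|v-z|)},\qquad
K_y=\sum_z\lambda_zK_{y,z}.$$
For $v\in\Omega_k$ and $y\in D_k$ at least one of the following holds.
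\begin{itemize}
\item[(i)] $|v-y|\ge C_0$, $\beta_k(v)\neq0$, and the angle between $\beta_k(v)$ and $v-y$ is at most $\pi/3$.
\item[(ii)] $|\beta_k(v)|\le2(1+|v-y|)K_y(v)$.
\end{itemize}
Indeed, if the triangle $y,v,z_*$ has angle greater than $\pi/3$ at $v$, then $|v-y|\le2|y-z_*|$. So if (i) fails and $\beta_k(v)\ne0$, the indicator in $K_{y,z_*}(v)$ equals one.

Write $\ell(s)=\ln(2^{k+4}/(1+s))$, which is at least $1$ for $s\le2^{k+2}$.

\begin{lemma}\label{kernel}
There are numbers $\epsilon_{y,z}\geq0$ such that for all $x,y\in D_k$,
$$\sum_{v\in\Omega_k}\ell(|x-v|)K_{y,z}(v)\le\epsilon_{y,z}\,\ell(|x-y|+|y-z|),\qquad
\sum_z\lambda_z\epsilon_{y,z}\le C(\log k)^{-3}.$$
\end{lemma}

\begin{proof}
Put $d=1+|y-z|$ and $s=\min(\rho_z,C_0d)$. The support of $K_{y,z}$ lies in a disc of radius $s$, and on it
$$K_{y,z}(v)\le\frac1d\Big(\frac1{1+|v-y|}+\frac1{1+|v-z|}\Big),$$
$$\ell(|x-v|)\le\ell(|x-y|+|y-z|)+C\Big(\frac d{1+|x-v|}\Big)^{1/2}.$$
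For any point $w$, the sums of $(1+|v-w|)^{-1}$ and of $(1+|v-w|)^{-1}(1+|v-x|)^{-1/2}$ over a disc of radius $s$ are at most $Cs$ and $Cs^{1/2}$. This proves the first bound with $\epsilon_{y,z}=C\min(1,\rho_z/d)^{1/2}$.

For the second bound, consider the centers with $2^j\le g_z<2^{j+1}$. There are at most $4^{j+1}$ of them. Let $h=\lfloor2^j/6\rfloor$. The disc $B(y,2^{k-h})$ meets at most nine squares of generation $h$. Because the cover has least weight, its members inside any one of these have total weight at most $h^{-2}$. So at most $C$ of the centers under consideration lie in this disc. Each of the others has $\rho_z/d\le2^{-2^j/6}$. Their combined contribution is therefore at most
$$C(\log k)^22^{-j}\big(1+4^{j+1}2^{-2^j/12}\big)\le C(\log k)^22^{-j}.$$
Now sum over the $j$ with $2^{j+1}>(\log k)^5$.
\end{proof}

\begin{lemma}\label{green}
For large $k$ and all $x,y\in\Omega_k$ we have $G(x,y)\le C\ell(|x-y|)$.
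\end{lemma}

\begin{proof}
Let $f(v)=a(v-y)$ and $\nabla a(w)=\frac12\sum_ee\,a(w+e)$. By (R2),
$$Pf(v)-f(v)=\one_{\{v=y\}}+\beta_k(v)\cdot\nabla a(v-y),\qquad
\nabla a(w)=\frac2\pi\frac w{|w|^2}+O(|w|^{-2}).$$
The drift term is nonnegative in case (i), if $C_0$ is large enough. In case (ii) it is at least $-CK_y(v)$. Optional stopping at $\tau$ gives
$$G(x,y)\le C\ell(|x-y|)+C\sum_{v\in\Omega_k}G(x,v)K_y(v).$$
Let $M$ be the maximum of $G(x,y)/\ell(|x-y|)$ over $x,y\in\Omega_k$, which is finite. Lemma \ref{kernel} gives $M\le C+CM(\log k)^{-3}$, so $M\le C$ for large $k$.
\end{proof}

\begin{lemma}\label{core}
Let $k$ be large, and start the chain at a lattice point $x$ with $R_{k-1}<|x|\le R_{k-1}+1$. The probability that it is in a core at time $\tau$ is at most $k^{-2}$.
\end{lemma}

\begin{proof}
Fix a center $z$ and drop the subscript from $\lambda_z,\rho_z,r_z,g_z$. Let
$$\Psi(v)=\max\big(1,(\rho/|v-z|)^\lambda\big).$$
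By the choice of $R_{k-1}$ we have $\Psi(x)=1$. Take $v\in\Omega_k$ and put $w=v-z$. If $|w|>\rho+1$ then $P\Psi(v)=\Psi(v)$. On the ring $\rho-1\le|w|\le\rho+1$ we have $P\Psi(v)\le\Psi(v)+C/\rho$. If $|w|<\rho-1$, Taylor's formula gives
$$P\Psi(v)-\Psi(v)=\Psi(v)\Big(\frac{\lambda^2}{4|w|^2}-\lambda\frac{\beta_k(v)\cdot w}{|w|^2}+O(\lambda|w|^{-3})\Big).$$
Here $|\beta_k(v)|\ge\lambda/|w|$ by the choice of $z_*$, and $\lambda|w|\ge2^{k/3}/k$ is large. Apply the alternative above with $y=z$. In case (i) the right side is negative. In case (ii) it is at most $C\lambda K_z(v)\Psi(v)$. Thus on $\Omega_k$,
\begin{equation}\label{super}
P\Psi\le e^{W}\Psi+(C/\rho)\one_{\rm ring},\qquad W=C\lambda K_z.
\end{equation}

Since $|v-z|>r$ on $\Omega_k$, the function $K_{z,z'}$ vanishes on $\Omega_k$ unless $1+|z-z'|\ge r/C_0$. In that case $\ell(|z-z'|)\le Cg$. By Lemmas \ref{kernel} and \ref{green}, for every $x'\in\Omega_k$,
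$$\sum_vG(x',v)W(v)\le C\lambda g(\log k)^{-3}=C/\log k\le1/2.$$
Let $\Sigma=\sum_{n<\tau}W(S_n)$. As in Khas'minskii's lemma \cite{khas}, the Markov property gives $\expe\Sigma^m\le m!\,2^{-m}$ for all $m$, so $\expe e^\Sigma\le2$.

The ring contains $O(\rho)$ lattice points and $G\le Ck$. Hence (\ref{super}) and optional stopping give $\expe(\Psi(S_\tau)e^{-\Sigma})\le Ck$. On the core of $z$ we have $\Psi\ge2^{(\log k)^2/3}$. By Cauchy--Schwarz,
$$\prob(S_\tau\in B(z,r))^2\le\expe(e^{-\Sigma};S_\tau\in B(z,r))\,\expe e^\Sigma\le Ck2^{-(\log k)^2/3}.$$
Sum the square roots over the at most $k^2$ centers.
\end{proof}

\begin{pfof}{Lemma \ref{steer}}
Fix a large $k_0$ and let $\tau_k$ be the first exit time from $B(0,R_k)$. There is no drift up to step $\tau_{k_0-1}$. If $k\ge k_0$ and $\tau_{k-1}\le n-1<\tau_k$, put
$$b_n=\beta_k(S_{n-1}).$$
When this is nonzero, define the depth $y_n$ by $d_n=|S_{n-1}-z_*|$. We make one exception. From the first time $i\ge\tau_{k_0-1}$ at which one of the following {\bf failures} occurs, the drift is zero forever.
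\begin{itemize}
\item[(F1)] $S_i$ is in a core at scale $k$, where $\tau_{k-1}\le i<\tau_k$.
\item[(F2)] $|S_i|>\sqrt i\log i$.
\item[(F3)] Using the rule above for $b_{i+1}$ would violate (A2).
\end{itemize}

We check that this drift is $\eta$-admissible. Condition (A2) holds by construction. Let $\Xi_n$ be the set of centers at the scales $k_0\le k\le\log n$. Suppose that $b_n\ne0$ is defined at scale $k$, and write $g=g_{z_*}$. Since (F2) has not occurred, $R_{k-1}\le\sqrt n\log n$, so
$$k\le\tfrac12\log n+\log\log n+4\le\log n.$$
Hence $z_*\in\Xi_n$ and $d_n|b_n|=\lambda_{z_*}\in[1/\log n,1]$. Also $d_n>r_{z_*}\geq1$ and $y_n\ge\frac12\log n-k+g/3$. If $\log n\ge4k$, then $y_n\ge\frac14\log n+g/3$. Otherwise $\log\log n\le\log k+2$ and $y_n\ge g/3-\log k-6$. As $g\ge(\log k)^5$, in both cases
$$y_n\ge g/4\qquad\text{and}\qquad y_n\ge(\log\log n)^2.$$
This verifies (A1).

Next we bound the $\Q$-probability of each kind of failure. By Lemma \ref{core}, the probability that (F1) is the first failure is at most $\sum_{k\ge k_0}k^{-2}$.

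By (\ref{budgets}), $\sum_{n\le i}|b_n|\le C\sqrt i$. The process $S_i-\sum_{n\le i}b_n$ is a martingale with bounded increments. By Azuma's inequality, (F2) has probability at most $\sum_{i\ge R_{k_0-1}}Ce^{-c(\log i)^2}$.

For (F3), note that $x=S_{\tau_{k-1}}$ is at distance at least $2^k/(2k^3)$ from all the discs $B(z,\rho_z)$. So $G(x,\cdot)\le C\log k$ on these discs, by Lemma \ref{green}. The expected contribution of scale $k$ to the sum in (A2), including a term rejected by (F3), is therefore at most
$$C\log k\sum_z\ \sum_{r_z<|v-z|\le\rho_z}\frac{\lambda_z^2}{g_z|v-z|^2}
\le C\log k\sum_z\lambda_z^2=C(\log k)^5\,\Gamma_k.$$
So (F3) has probability at most $C\eta^{-1}\sum_{k\ge k_0}(\log k)^5\Gamma_k$.

For large $k_0$ the three bounds add up to at most $1/4$. If there is no failure, the walk does not visit $A$ from step $\tau_{k_0-1}$ on. Choose $n_0$ with $\Q(\tau_{k_0-1}>n_0)\le1/4$.
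\end{pfof}

\section{Proof of Lemma \ref{alltimes}}

We will construct a weighted count of the visits to $A$ and show by chaining that it is positive at all times. We need a modulus of continuity in $t$.

\begin{lemma}\label{modulus}
Let $1/\delta$ be an integer and $N\delta\ge1$. With probability at least $1-C\delta^{1/2}$,
$$|S_n(t)-S_n(\delta\lfloor t/\delta\rfloor)|\le\sqrt N\,\delta^{1/8}\qquad\text{for all }n\le N,\ t\in[0,1).$$
\end{lemma}

\begin{proof}
Put $M_n(s)=e^sS_n(s)-S_n(0)$. This is a martingale in $s$. For fixed $s\le\delta$ it is a sum of $n$ independent centered terms, each with second and fourth moments at most $C\delta$. Doob's inequality in $s$ and then in $n$ gives
$$\expe\sup_{s\le\delta}\max_{n\le N}|M_n(s)|^4\le C\expe|M_N(\delta)|^4\le C(N\delta)^2.$$
Since $S_n(s)-S_n(0)=e^{-s}M_n(s)-(1-e^{-s})S_n(0)$, the same bound holds for $S_n(s)-S_n(0)$. So the inequality in the lemma fails on a given interval of length $\delta$ with probability at most $C\delta^{3/2}$. There are $1/\delta$ intervals.
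\end{proof}

\begin{pfof}{Lemma \ref{alltimes}}
By passing to one residue class modulo $L$, choose a set ${\cal K}\subset[U,2U)$ of integers that differ by at least $L$, with
$$\sigma:=\sum_{k\in{\cal K}}\Gamma_k(A)\ge L^7.$$
Apply the max-flow min-cut theorem to the tree of squares in $D_k$, as in the proof of Frostman's lemma. It gives a measure $\mu_k$ on $A\cap D_k$, of total mass $\Gamma_k(A)$, that gives mass at most $g^{-2}$ to each square of generation $g$.

If $0\le h\le k$ and $4^{k-h-1}<i\le4^{k-h}$, then tiling the plane by squares of side $2^{k-h}$ and using (R1) gives
$$\sum_y\mu_k(y)p_i(y-x)\le C4^{h-k}(1+h)^{-2}.$$
Summing over these ranges, and adding the term $i=0$, we find a constant $C_2$ such that
\begin{equation}\label{potential}
\sup_x\sum_{i=0}^{4^{k-h}}\sum_y\mu_k(y)p_i(y-x)\le\frac{C_2}{1+h}\qquad(0\le h\le k).
\end{equation}

Let $g_0=0$ and $g_j=2^{j-1}L$ for $j\ge1$. Let $J$ be the largest index with $g_J\le U/40$. Then $g_J>U/80$ and $J+1\le L$. For $k\in\cal K$, call $(4^{k-L},4^k]$ a {\bf window} of level $0$. These windows are disjoint. For $1\le j\le J$, divide this window into consecutive windows of level $j$ and length $4^{k-g_j}$. For a step $n$ write $n_j$ for the left endpoint of its window of level $j$, and put $n_{J+1}=n$.

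Let ${\cal T}_k$ be the set of $n\in(4^k/2,4^k]$ with
$$n-n_j\ge4^k2^{-3g_j}\qquad\text{for all }1\le j\le J.$$
This condition removes a fraction at most $\sum_{j\geq1}2^{-g_j}\le2/U$ of the steps. For $0\le j\le J+1$ define
$$\Lambda_j(t)=\sum_{k\in\cal K}\ \sum_{n\in{\cal T}_k}\ \sum_y\mu_k(y)\,p_{n-n_j}\big(y-S_{n_j}(t)\big).$$
Then $\Lambda_{J+1}(t)=\sum_k\sum_{n\in{\cal T}_k}\mu_k(S_n(t))$. It is enough to prove that this is positive for all $t\in[0,1)$. We need three estimates.

First, each ${\cal T}_k$ contains at least $4^k/8$ steps of each parity. So by (R1) there is $c_0>0$ such that
\begin{equation}\label{start}
\Lambda_0(t)\ge c_0\sigma\qquad\text{if }|S_{4^{k-L}}(t)|\le2^k\text{ for all }k\in\cal K.
\end{equation}
At a fixed time this condition fails with probability at most $CUe^{-cU^2}$.

Second, at a fixed time and for $0\le j\le J$, we claim that
\begin{equation}\label{step}
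\prob\Big(\Lambda_{j+1}\le\Big(1-\frac1L\Big)\Lambda_j-\frac{c_0\sigma}{16L}\Big)\le e^{-c(1+g_j)L^5}.
\end{equation}
Let $I=(m,m']$ be a window of level $j$. Let $v_I$ and $\xi_I$ be the contributions of the steps $n\in I$ to $\Lambda_j$ and $\Lambda_{j+1}$. With ${\cal F}_m$ the $\sigma$-field of the first $m$ steps, we have $\expe(\xi_I\,|\,{\cal F}_m)=v_I$.

Group the terms of $\xi_I$ by the value $i$ of $n_{j+1}$. The $i$th group is ${\cal F}_i$-measurable. By (\ref{potential}), the conditional expectation given ${\cal F}_i$ of the sum of this group and all later ones is at most $q=C_2/(1+g_j)$. Hence $\expe(\xi_I^2\,|\,{\cal F}_m)\le2qv_I$. Since $\xi_I\ge0$, for $\theta=1/(Lq)$ we get
$$\expe(e^{-\theta\xi_I}\,|\,{\cal F}_m)\le1-\theta v_I+\theta^2qv_I\le e^{-\theta(1-1/L)v_I}.$$
Multiplying over successive windows gives $\expe\, e^{\theta((1-1/L)\Lambda_j-\Lambda_{j+1})}\le1$. Markov's inequality and $\sigma\ge L^7$ prove (\ref{step}).

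Third, for $1\le j\le J$ let $\delta_j=2^{-40g_j}$ and $t_j=\delta_j\lfloor t/\delta_j\rfloor$. Apply Lemma \ref{modulus} with $N=4^k$ and $\delta=\delta_j$. With probability $1-o(1)$ we have $|S_n(t)-S_n(t_j)|\le2^{k-5g_j}$ for all $t\in[0,1)$, $k\in\cal K$, $n\le4^k$ and $1\le j\le J$. On this event, (R1) and the definition of ${\cal T}_k$ give
\begin{equation}\label{continuous}
|\Lambda_j(t)-\Lambda_j(t_j)|\le C\sum_{k\in\cal K}\Gamma_k(A)\,4^k\,\frac{2^{k-5g_j}}{(4^k2^{-3g_j})^{3/2}}\le C\sigma U^{-1/2}.
\end{equation}

We now combine the estimates. Let $t_{J+1}$ be the last time in $[t_J,t]$ at which one of the first $16^U$ clocks rings, or $t_J$ if there is no such time. Then $\Lambda_{J+1}(t)=\Lambda_{J+1}(t_{J+1})$. For each $0\le j\le J$, the set of possible values of $t_{j+1}$ is determined by the clocks, and its expected size is at most $2^{80L(1+g_j)}$. Given the clocks, the walk at each of these times is a simple random walk.

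A union bound now shows that the following hold with probability $1-o(1)$. The bound (\ref{start}) holds at all possible values of $t_1$. For every $j$, the event in (\ref{step}) occurs at none of the possible values of $t_{j+1}$. Finally, (\ref{continuous}) holds at all times, and in particular at $t_{j+1}$. On this event, for every $t\in[0,1)$,
$$\Lambda_{J+1}(t)\ge\Big(1-\frac1L\Big)^Lc_0\sigma-\frac{c_0\sigma}{16}-CL\sigma U^{-1/2}.$$
This is positive when $L$ is large.
\end{pfof}

\section{Proof of Theorem \ref{main}}

\begin{pfof}{Theorem \ref{main}}
For the first part, fix $\gamma\in(0,1)$ and choose $\eta$ with $\gamma+C_1\eta<1$. Take the drift and the integer $n_0$ from Lemma \ref{steer}. Let
$$T_N=\{t\in[0,1]:S_n(t)\notin A\text{ for }n_0\le n\le N\},\qquad\nu_N(dt)=\one_{T_N}(t)Z_N(t)\,dt.$$
Lemmas \ref{steer} and \ref{twopoint} give
$$\expe\,\nu_N[0,1]\ge\frac12,\qquad\expe\iint|t-s|^{-\gamma}\nu_N(ds)\nu_N(dt)\le C,$$
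where $C$ does not depend on $N$. The energy in the second bound is at least the square of the total mass. By the Paley--Zygmund and Markov inequalities there is $C'$ such that, with probability bounded below, $\nu_N$ has mass at least $1/4$ and energy at most $C'$. So with positive probability this happens for infinitely many $N$.

A weak limit along such $N$ is a nonzero measure of finite $\gamma$-energy carried by $\bigcap_N\overline{T_N}$. Any point of this set at which no clock rings lies in $\exc(A)$, and there are only countably many ring times. Hence $\exc(A)\cap[0,1]$ has dimension at least $\gamma$ with positive probability. The process is ergodic under shifts of $t$, so $\exc(A)$ has dimension at least $\gamma$ a.s. Now let $\gamma\uparrow1$.

For the second part, the hypothesis of Lemma \ref{alltimes} holds for infinitely many $L$. Otherwise the series would be bounded by $C+\sum L^{-2}$. So almost surely the conclusion of that lemma holds for infinitely many $L$, and $\exc(A)\cap[0,1)$ is empty. By stationarity $\exc(A)$ is empty a.s.
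\end{pfof}

\begin{pfof}{Corollary \ref{examples}}
For the first part we may assume $\gamma\ge1$. Let $U\le k<2U$ and $h=\lceil U^{1-\gamma/3}\rceil$. Use the four squares of generation $h$ at the origin, and one square of generation $k$ for each remaining point of $A\cap D_k$. Each point needs its own square for at most $h$ values of $k$. So
$$\sum_{U\le k<2U}\Gamma_k(A)\le4Uh^{-2}+ChU^{\gamma-2}\le CU^{2\gamma/3-1},$$
and the first series in Theorem \ref{main} converges.

For the second part let $h=\lfloor k^{1-\gamma/3}\rfloor$. The set $A$ has at least $chk^{\gamma-1}$ points with first coordinate in $[2^{k-h},2^{k-1})$, and they are at least $c2^{k-h}k^{1-\gamma}$ apart. For large $k$, a cover either contains a square of generation at most $2h$ or uses a different square for each of these points. Thus
$$\Gamma_k(A)\ge c\min(h^{-2},hk^{\gamma-3})\ge ck^{2\gamma/3-2},$$
and the second series diverges.

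For the third part let $h=\lfloor k^{2\alpha/3}\rfloor$. Use the four squares of generation $h$ at the origin. At most $h+C$ discs remain, and each is covered by $C$ squares of generation at least $ck^\alpha$. Hence $\Gamma_k(A)\le Ck^{-4\alpha/3}$. Conversely, each disc with $k-h\le j\le k-2$ contains a square of some generation $g\le Ck^\alpha$. Covering that square requires weight at least $g^{-2}$, since subdividing a square never lowers the total weight. Unless a square of generation at most $2h$ is used, different discs need different squares. So $\Gamma_k(A)\ge ck^{-4\alpha/3}$, and Theorem \ref{main} applies.
\end{pfof}

\section{Proof of Theorem \ref{classification}}

Apply the second part of Theorem \ref{main} to the complement of each disc $B(0,r)$ with $r$ an integer. It shows that almost surely the walk is unbounded at all times. If $\rec(t)$ had a finite component, the walk would enter and leave that component infinitely often. Some neighbor of the component would then be in $\rec(t)$, which is impossible. It remains to realize every $V$ that has no finite component.

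An {\bf instruction} is a finite set $F\subset\zt$, together with either no target or a target $x$ in the infinite component of $\zt\setminus F$. A piece of the walk {\bf obeys} the instruction if it avoids $F$ and visits the target, if there is one.

For each instruction there is a constant $\kappa$ with the following property. Suppose that $\rho\ge\kappa$, and that the walk starts at a point $v$ with $\rho-1<|v|\le\rho$ and runs until it leaves $B(0,2\rho)$. Then $F$ and the target lie in $B(0,\kappa)$, and
\begin{equation}\label{episode}
\prob(\text{it avoids }F)\ge1-\frac{\kappa}{\log\rho},\qquad
\prob(\text{it obeys the instruction})\ge\frac1{\kappa(\log\rho)^2}.
\end{equation}
Both bounds follow from (R3), with a large fixed disc $B(0,r)$ containing $F$ and the target well inside it. For the second, let the walk enter $B(0,r)$, follow a fixed path avoiding $F$ through the target to distance $2r$, and then leave $B(0,2\rho)$ without returning to $B(0,r)$.

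Put
$$U_m=2^{(5/4)^m},\qquad n_m=\lceil2^{U_m}\rceil,\qquad\rho_m=n_m^{1/4}.$$
Thus $U_{m+1}=U_m^{5/4}$. {\bf Stage} $m$ consists of the steps in $(n_m,n_{m+1}]$. Enumerate the instructions, beginning with the empty one. Call an instruction {\bf allowed} at stage $m$ if it is among the first $m$ and has $\kappa\le m$. Fix a large $m_0$. A {\bf plan} is a choice of an allowed instruction for each stage $m\ge m_0$.

Every $V$ with no finite component has a plan that forces $\rec(t)=V$. Indeed, let $x_1,x_2,\dots$ list each point of $V$ infinitely often, and let $F_i=(\zt\cap B(0,i))\setminus V$. Then $(F_i,x_i)$ is an instruction; if $V$ is empty we use no targets. Start with the empty instruction and go through these in order, repeating each one until the next is allowed. So the theorem follows from the next lemma, on letting $m_0\to\infty$.

\begin{lemma}\label{plans}
With probability $1-o(1)$ as $m_0\to\infty$, for every plan, the set of $t\in[0,1]$ at which the walk obeys the plan in all stages $m\geq m_0$ has dimension one.
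\end{lemma}

\begin{proof}
Fix a plan. We define nonnegative functions $Y_m$ of the first $n_m$ steps, with $\expe Y_m\le1$, that vanish unless $|S_{n_m}|>2\rho_m$. Let $Y_{m_0}$ be the indicator of that event for $m=m_0$.

In stage $m$, an {\bf episode} begins when the walk enters $B(0,\rho_m)$ and ends when it next leaves $B(0,2\rho_m)$. Condition the first episode to obey the instruction for this stage. Condition each further episode, up to number $\lceil U_m^{3/2}\rceil$, to avoid $F$. Each conditioning is performed given the starting point of that episode, and the walk is left unchanged at all other steps. Let $W_n$, $n\geq n_m$, be the density martingale of this change of measure, with $W_{n_m}=1$. By (\ref{episode}), for large $m$,
$$W_n\le mU_m^2(1-4m/U_m)^{-\lceil U_m^{3/2}\rceil}\le2^{U_m^{2/3}}.$$

Say that the stage {\bf succeeds} if between $1$ and $\lceil U_m^{3/2}\rceil$ episodes begin in it and $|S_{n_{m+1}}|>2\rho_{m+1}$. Define
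$$Y'_{m+1}=Y_mW_{n_{m+1}},\qquad Y_{m+1}=Y'_{m+1}\one_{\{\text{stage }m\text{ succeeds}\}}.$$
If $Y_{m+1}>0$, the walk has obeyed the plan through stage $m$. By induction,
$$Y_mW_n\le H_m:=2^{2U_m^{2/3}}.$$

We first show that
\begin{equation}\label{loss}
\expe(Y'_{m+1}-Y_{m+1})\le CU_m^{-1/4}.
\end{equation}
Under the changed measure the walk is simple outside the episodes, and $|S_{n_m}|\le n_m$. By (R3), it leaves $B(0,n_{m+1}^{1/3})$ before the first episode with probability at most $CU_m/U_{m+1}$. The chance that it neither leaves this disc nor begins an episode during the stage is at most $Cn_{m+1}^{-1/3}$, by Markov's inequality for the exit time.

After each episode, with probability at least $c/U_{m+1}$, the walk reaches distance $2n_{m+1}$ before another episode begins. So there are too many episodes with probability at most $\exp(-cU_m^{1/4})$. Finally, by (R1), the requirement on $S_{n_{m+1}}$ contributes at most $CH_mn_{m+1}^{-1/2}$ to the expectation. This proves (\ref{loss}).

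Next let $\Delta(t)=Y'_{m+1}(t)-Y_m(t)$. For two times $s$ and $t$, the processes $Y_m(W_n-1)$ evaluated at $s$ and at $t$ are martingales in the joint filtration of the two walks. They start at zero and are bounded by $H_m$. Each can change only when its own walk is in $B(0,2\rho_m)$. So their product is a martingale until the first step $n\geq n_m$ at which both walks are in that disc. Applying Lemma \ref{together} to dyadic ranges of steps gives
$$|\expe(\Delta(s)\Delta(t))|\le CH_m^2\min\Big(1,\frac{n_m^{-1/2}}{|t-s|}\Big).$$
Hence, for large $m$ and every interval $I\subset[0,1]$,
\begin{equation}\label{variance}
\expe\Big(\int_I\Delta(t)\,dt\Big)^2\le n_m^{-1/3}.
\end{equation}

There are at most $m!$ plans up to stage $m$, and at most $2n_m^{1/12}$ dyadic intervals of length at least $n_m^{-1/12}$. By (\ref{loss}) and (\ref{variance}), outside an event of probability at most $Cm!\,(U_m^{-1/8}+n_m^{-1/12})$, all these plans and intervals satisfy
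$$\int_0^1(Y'_{m+1}-Y_{m+1})\,dt\le U_m^{-1/8},\qquad\Big|\int_I\Delta\,dt\Big|\le n_m^{-1/12}.$$
These probabilities are summable in $m$, and $\expe Y_{m_0}\to1$ as $m_0\to\infty$. So with probability $1-o(1)$, for every plan and every $m\ge m_0$, the measures $\nu_m(dt)=Y_m(t)\,dt$ satisfy
$$\nu_m[0,1]\ge\tfrac12,\qquad
\nu_{m+1}(I)\le\nu_m(I)+n_m^{-1/12}\quad\text{for dyadic }I\text{ with }|I|\ge n_m^{-1/12}.$$

On this event fix any plan. Let $I$ be a dyadic interval of length $2^{-l}$ with $l$ large, and let $m$ be the least index with $n_m^{-1/12}\le2^{-l}$. Then $U_{m-1}\le12l$, so for all $m'\ge m$,
$$\nu_{m'}(I)\le H_{m-1}2^{-l}+\sum_{i\ge m}n_i^{-1/12}\le2^{-l+Cl^{2/3}}.$$
Any subsequential weak limit of the $\nu_m$ therefore has mass at least $1/2$ and satisfies a Frostman bound with every exponent less than one. It is carried by the intersection of the closures of the decreasing sets $\{t:Y_m(t)>0\}$, so this intersection has dimension one. At each of its points other than the countably many ring times, $Y_m(t)>0$ for all $m$, and the walk obeys the plan.
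\end{proof}

\begin{thebibliography}{99}

\bibitem{abp}
Adelman, O., Burdzy, K. and Pemantle, R. (1998). Sets avoided by Brownian motion. Ann. Probab. 26, 429--464.

\bibitem{ah}
Amir, G. and Hoffman, C. (2008). A special set of exceptional times for dynamical random walk on $\Z^2$. Electron. J. Probab. 13, 1927--1951.

\bibitem{bhps}
Benjamini, I., H\"aggstr\"om, O., Peres, Y. and Steif, J. E. (2003). Which properties of a random sequence are dynamically sensitive? Ann. Probab. 31, 1--34.

\bibitem{fukushima}
Fukushima, M. (1984). Basic properties of Brownian motion and a capacity on the Wiener space. J. Math. Soc. Japan 36, 161--176.

\bibitem{hps}
H\"aggstr\"om, O., Peres, Y. and Steif, J. E. (1997). Dynamical percolation. Ann. Inst. H. Poincar\'e Probab. Statist. 33, 497--528.

\bibitem{hoffman}
Hoffman, C. (2006). Recurrence of simple random walk on $\Z^2$ is dynamically sensitive. ALEA 1, 35--45.

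\bibitem{im}
It\^o, K. and McKean, H. P. (1960). Potentials and the random walk. Illinois J. Math. 4, 119--132.

\bibitem{kahane}
Kahane, J.-P. (1985). {\em Some Random Series of Functions}, 2nd ed. Cambridge University Press.

\bibitem{khas}
Khas'minskii, R. Z. (1959). On positive solutions of the equation $Au+Vu=0$. Theory Probab. Appl. 4, 309--318.

\bibitem{klm}
Khoshnevisan, D., Levin, D. A. and M\'endez-Hern\'andez, P. J. (2006). Exceptional times and invariance for dynamical random walks. Probab. Theory Related Fields 134, 383--416.

\bibitem{kono}
K\^ono, N. (1984). 4-dimensional Brownian motion is recurrent with positive capacity. Proc. Japan Acad. Ser. A 60, 57--59.

\bibitem{ll}
Lawler, G. F. and Limic, V. (2010). {\em Random Walk: A Modern Introduction}. Cambridge University Press.

\end{thebibliography}
\end{document}
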